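\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Closed ideals without Hilbert space factorisation]{Closed ideals of compact-by-approximable algebras without Hilbert space factorisation}
\author{Claude}
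\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tylli and Wirzenius that the algebra
$\fA_{X\oplus Y}=\cK(X\oplus Y)/\cA(X\oplus Y)$ has two incomparable closed ideals whenever
$X$ has cotype $2$, $Y$ has type $2$, and $\fA_X$ and $\fA_Y$ are non-zero.
The underlying identity $\cK(Y,X)=\cA(Y,X)$ is obtained from a finite net, the Hahn--Banach
theorem and one orthogonal projection in $\K^N$. No factorisation or extension theorem is used for it.
We also give brief arguments for two further results of these authors:
(i) there are closed subspaces $X$ of $\ell^p$ (here for every $p\neq2$) and of $c_0$ for which
$\fA_X$ has a non-trivial closed ideal, and (ii) there is a space $Z$ for which $\fA_Z$ contains a lattice of
closed ideals anti-isomorphic to the power set of $\N$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For Banach spaces $X$ and $Y$ we write $\cL(X,Y)$, $\cK(X,Y)$ and $\cF(X,Y)$ for the bounded, the compact
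and the bounded finite-rank operators $X\to Y$. The operators in the norm closure $\cA(X,Y)$ of $\cF(X,Y)$ are
called approximable. The compact-by-approximable algebra of $X$ is the Banach algebra
\[
\fA_X=\cK(X)/\cA(X).
\]
It can be non-zero only if $X$ fails the approximation property (A.P.).

\smallskip

Tylli and Wirzenius \cite{TW} constructed several families of non-trivial closed ideals in such algebras.
Their principal theorem \cite[Theorem 2.6]{TW} produces two incomparable closed ideals of $\fA_{X\oplus Y}$, where $X$ has
cotype $2$ and $Y$ has type $2$. Its substance is the identity
\begin{equation}\label{KA}
\cK(Y,X)=\cA(Y,X).
\end{equation}
In \cite{TW} a compact operator $Y\to X$ is first factored through a Hilbert space by the theorem of
Kwapie\'n and Maurey \cite{Kw,M}. The Hilbert space is then shown to be replaceable by a separable one. Finally,
following John \cite{Jo}, the approximants are produced from Kalton's criterion \cite{K} for weak convergence of compact
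operators and Mazur's theorem.

\smallskip

In Section \ref{sums} we prove \eqref{KA} directly from the definitions of type and cotype, and deduce the
theorem of Tylli and Wirzenius in full (Theorem \ref{ideals}). The argument rests on the following observation.
Once we prescribe a subspace $Y_0$ of finite codimension on which the approximant is to vanish, the error needs to be
tested only on finitely many vectors. The approximant can then be written down by
weighted least squares. This takes the place of all three steps above, including the factorisation theorem.

\smallskip

The remaining sections are independent of this argument, and treat the two other results listed in the abstract of \cite{TW}.
In Section \ref{subspaces} we find closed subspaces $X$ of $\ell^p$, $p\ne2$, and of $c_0$ for which $\fA_X$ has a non-trivial
closed ideal. Here we give a direct proof, for $\fA_X$, of a known theorem on radical Banach algebras.
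In Section \ref{concl} we shorten the verification of the uncountable lattice from \cite[Example 4.5]{TW}.
We do not reprove the finer results of \cite[Section 3]{TW}, which identify particular ideals in terms of quasi $p$-nuclear
and related operators. No result of \cite{TW} is used in our proofs.

\medskip

\textit{Preliminaries.} The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $B_X$ is the closed unit ball of $X$.
Ideals are two-sided. A closed ideal of $\cK(Z)$ is called non-trivial if it lies strictly between
$\cA(Z)$ and $\cK(Z)$. Our general references are \cite{AK} and \cite{LT}.

Let $(e_n)$ be the unit vector basis of the Euclidean space $\K^N$, and let $g=(g_n)$ be a standard Gaussian vector in $\K^N$,
normalised so that $\E|g_n|^2=1$. If $Y$ has type $2$ with constant $t$ and $X$ has cotype $2$ with constant $c$, then all linear maps
$A:\K^N\to Y$ and $B:\K^N\to X$ satisfy
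\begin{equation}\label{tc}
\E\|Ag\|^2\le t^2\sum_n\|Ae_n\|^2,\qquad \sum_n\|Be_n\|^2\le c^2\,\E\|Bg\|^2 .
\end{equation}
Indeed, with independent random signs in place of the $g_n$ these are the definitions. Apply them to the vectors
$g_nAe_n$ and $g_nBe_n$, and average over $g$.

If $P$ is an orthogonal projection on $\K^N$, then $Pg$ is the midpoint of $g$ and $(2P-I)g$. These two vectors have the same
distribution, so by convexity every linear map $A$ from $\K^N$ to a normed space satisfies
\begin{equation}\label{proj}
\E\|APg\|^2\le\E\|Ag\|^2 .
\end{equation}

Finally, if $T\in\cK(Y,X)$ and $\varepsilon>0$, then there is a closed subspace $Y_0\subset Y$ of finite codimension such that
\begin{equation}\label{small}
\|Ty\|\le\varepsilon\|y\|,\qquad y\in Y_0 .
\end{equation}
One may take the intersection of the kernels of the functionals in a finite $\varepsilon$-net of $T^*(B_{X^*})$.

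\section{Non-trivial closed ideals of $\fA_{X\oplus Y}$}\label{sums}

We begin with \eqref{KA}, which is called the Kwapie\'n--Maurey--John theorem in \cite[Theorem 2.2]{TW};
related statements are listed there. The route closest to ours is the familiar one through Maurey's extension theorem \cite{M}:
extend the restriction of $T$ to the subspace $Y_0$ in \eqref{small} with norm $O(\varepsilon)$, and subtract the extension from $T$.
The idea of extending from $Y_0$, the Gaussian estimate below, and the use of duality together with an orthogonal projection all
belong to the work of Kwapie\'n and Maurey. The usual proofs of their theorems (see \cite[Section 7.4]{AK}) go on to
construct a Hilbertian seminorm on the whole of $Y$ by an infinite-dimensional separation argument. The simplification here is that
in finite codimension this construction can be omitted.

\begin{thm}\label{KMJ}
If $Y$ has type $2$ and $X$ has cotype $2$, then $\cK(Y,X)=\cA(Y,X)$.
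\end{thm}

\begin{proof}
Let $T\in\cK(Y,X)$ and $\varepsilon>0$, and choose $Y_0$ as in \eqref{small}. Let $A:\K^N\to Y$ be linear, and let $P$ be the
orthogonal projection onto $A^{-1}(Y_0)$. Since $AP$ takes values in $Y_0$, we get from \eqref{tc}--\eqref{small} that
\[
\sum_n\|TAPe_n\|^2\le c^2\,\E\|TAPg\|^2\le c^2\varepsilon^2\,\E\|APg\|^2
\le c^2\varepsilon^2\,\E\|Ag\|^2\le(ct\varepsilon)^2\sum_n\|Ae_n\|^2 .
\]
Lemma \ref{main} below gives $\dist(T,\cF(Y,X))\le7ct\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

The lemma holds for arbitrary Banach spaces.

\begin{lma}\label{main}
Let $T\in\cL(Y,X)$, let $Y_0\subset Y$ be a closed subspace of finite codimension, and let $\delta>0$. Suppose that
\begin{equation}\label{hyp}
\sum_n\|TAPe_n\|^2\le\delta^2\sum_n\|Ae_n\|^2
\end{equation}
for every $N$ and every linear map $A:\K^N\to Y$, where $P$ is the orthogonal projection onto $A^{-1}(Y_0)$.
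Then $\dist(T,\cF(Y,X))\le7\delta$.
\end{lma}

\begin{proof}
Let $Q:Y\to Y/Y_0$ be the quotient map and put $\cS=\{T-RQ: R\in\cL(Y/Y_0,X)\}$. Each $RQ$ has finite rank, so it suffices to show that
$\inf_{S\in\cS}\|S\|\le7\delta$. Every $S\in\cS$ agrees with $T$ on $Y_0$, where its norm is at most $\delta$ by the case $N=1$ of \eqref{hyp}.

As $Y/Y_0$ is finite-dimensional, there are $y_1,\ldots,y_N\in B_Y$ such that every $y\in B_Y$ has the form
$y=y_n+u+v$ with $u\in Y_0$ and $\|v\|\le\frac12$. Here $\|u\|\le\frac52$. Hence each $S\in\cS$ satisfies
$\|S\|\le\max_n\|Sy_n\|+\frac52\delta+\frac12\|S\|$, that is,
\[
\|S\|\le2\max_n\|Sy_n\|+5\delta .
\]
It remains to show that $m=\inf_{S\in\cS}\max_n\|Sy_n\|$ is at most $\delta$.

The number $m$ is the distance in $\ell_\infty^N(X)$ from $(Ty_n)$ to the subspace of all the vectors $(RQy_n)$.
By the Hahn--Banach theorem there are $x_n^*\in X^*$ with $\sum_n\|x_n^*\|\le1$ such that $\sum_nx_n^*(Sy_n)=m$ for \emph{all} $S\in\cS$.
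Define $A:\K^N\to Y$ by $Ae_n=\|x_n^*\|^{1/2}y_n$. The map $TA(I-P)$ vanishes on $A^{-1}(Y_0)=\ker QA$, so it equals $RQA$ for some
linear map $R:Y/Y_0\to X$. Then $S=T-RQ$ satisfies $SA=TAP$. The Cauchy--Schwarz inequality and \eqref{hyp} give
\[
m^2\le\sum_n\|x_n^*\|\,\|Sy_n\|^2=\sum_n\|TAPe_n\|^2\le\delta^2\sum_n\|x_n^*\|\,\|y_n\|^2\le\delta^2 .\qedhere
\]
\end{proof}

Concrete instances of the main theorem require spaces with $\fA_Z\neq\{0\}$. As in \cite{TW}, we take them from the classical
counterexamples to the approximation problem. The following statement is due to Alexander \cite{A}, Figiel \cite{F} and Bachelis \cite{B}.

\begin{fact}\label{ap}
Let $E=c_0$, or $E=\ell^p$ with $1\le p<\infty$ and $p\ne2$. Then $\fA_Z\neq\{0\}$ for some closed subspace $Z\subset E$.
\end{fact}

For completeness we recall its derivation from the theorems of Enflo \cite{E}, Davie \cite{Da} and Szankowski \cite{Sz} that $E$ has a closed subspace
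$X_0$ failing the A.P. By \cite[Theorem 1.e.4]{LT} there is a compact non-approximable operator $T:W\to X_0$ on some Banach space $W$.
Let $Q_n$ delete the first $n$ coordinates in $E$. Choose $n_1<n_2<\cdots$ with $\|Q_{n_k}T\|\le2^{-k}$, and put
$A=T+\sum_kQ_{n_k}T\in\cL(W,E)$. Then $T=DA$, where $D$ is the compact diagonal operator on $E$ with entries $(1+\#\{k:n_k<j\})^{-1}$, $j\in\N$.
Since $A$ maps into $Z_0=D^{-1}(X_0)$, the restriction $D:Z_0\to X_0$ is not approximable. Thus $(z,x)\mapsto(0,Dz)$ is compact and non-approximable on
$Z_0\oplus X_0$, which embeds into $E$.

\medskip

We now reach \cite[Theorem 2.6]{TW}. Operators $U$ on $X\oplus Y$ are written as matrices $(U_{ij})$, and
$\pi:\cK(X\oplus Y)\to\fA_{X\oplus Y}$ is the quotient map.

\begin{thm}\label{ideals}
Let $X$ have cotype $2$ and $Y$ have type $2$, and assume that $\fA_X\ne\{0\}$ and $\fA_Y\ne\{0\}$. Then $\cK(Y,X)=\cA(Y,X)$, and
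\[
\cI=\begin{pmatrix}\cK(X)&\cA(Y,X)\\ \cK(X,Y)&\cA(Y)\end{pmatrix},\qquad
\cJ=\begin{pmatrix}\cA(X)&\cA(Y,X)\\ \cK(X,Y)&\cK(Y)\end{pmatrix}
\]
are non-trivial incomparable closed ideals of $\cK(X\oplus Y)$. Their images $\pi(\cI)$ and $\pi(\cJ)$ are non-trivial incomparable closed
ideals of $\fA_{X\oplus Y}$. If $1\le p<2<q<\infty$, then the assumptions hold for suitable closed subspaces $X\subset\ell^p$ and $Y\subset\ell^q$.
\end{thm}

\begin{proof}
By Theorem \ref{KMJ} the entry $U_{12}$ of any $U\in\cK(X\oplus Y)$ is approximable. So for compact $U$ and $V$ the operators
\[
(UV)_{11}-U_{11}V_{11}=U_{12}V_{21},\qquad (UV)_{22}-U_{22}V_{22}=U_{21}V_{12}
\]
are approximable. Consequently
\[
\varphi(\pi(U))=U_{11}+\cA(X),\qquad \psi(\pi(U))=U_{22}+\cA(Y)
\]
define continuous homomorphisms from $\fA_{X\oplus Y}$ to $\fA_X$ and $\fA_Y$, and
$\cI=\pi^{-1}(\ker\psi)$, $\cJ=\pi^{-1}(\ker\varphi)$. Diagonal matrices show that $(\varphi,\psi)$ maps onto $\fA_X\oplus\fA_Y$.
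Both summands are non-zero, so neither of the closed ideals $\ker\varphi$ and $\ker\psi$ contains the other. In particular both are non-trivial,
and the same follows for $\cI$ and $\cJ$.

The last assertion follows from Fact \ref{ap}, since $\ell^p$ has cotype $2$ and $\ell^q$ has type $2$ \cite[Theorem 6.2.14]{AK},
and these properties pass to subspaces.
\end{proof}

\begin{remark}
The proof in \cite{TW} shows slightly more than the statement, namely that $\cI$ and $\cJ$ are ideals of $\cL(X\oplus Y)$.
Lemma \ref{main} gives this as well. By matrix multiplication it is enough to see that $UV$ and $VU$ are approximable whenever
$U\in\cK(X,Y)$ and $V\in\cL(Y,X)$ with $\|V\|\le1$. Fix $\varepsilon>0$.

For $UV$, let $U$ have norm at most $\varepsilon$ on a closed subspace $X_0$ of finite codimension. With respect to the subspace $V^{-1}(X_0)$,
the hypothesis of the lemma holds because
\[
\sum_n\|UVAPe_n\|^2\le\varepsilon^2\sum_n\|VAPe_n\|^2\le c^2\varepsilon^2\,\E\|APg\|^2\le(ct\varepsilon)^2\sum_n\|Ae_n\|^2 .
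\]

For $VU$, choose a finite-dimensional $M\subset Y$ such that the quotient map $\rho:Y\to Y/M$ satisfies $\|\rho U\|\le\varepsilon$.
Choose finitely many $f_i\in B_{Y^*}$ with $\|w\|\le2\max_i|f_i(w)|$ for $w\in M$, and put $Y_0=\bigcap_i\ker f_i$.
For $y\in Y_0$ and $w\in M$ we have $\|w\|\le2\|y-w\|$, so $\|y\|\le3\|\rho y\|$. The quotient $Y/M$ has type $2$ with constant $t$. With respect
to the subspace $U^{-1}(Y_0)$ we therefore get
\[
\sum_n\|VUAPe_n\|^2\le c^2\,\E\|UAPg\|^2\le9c^2\,\E\|\rho UAPg\|^2\le(3ct\varepsilon)^2\sum_n\|Ae_n\|^2,
\]
and the lemma applies again.
\end{remark}

\section{Closed ideals for subspaces of $\ell^p$ and $c_0$}\label{subspaces}

In \cite[Examples 3.12 and 3.13]{TW} non-classical approximation properties are used to find subspaces $X$ of $\ell^p$, $p>4$, and of $c_0$
such that $\fA_X$ has a non-trivial closed ideal. The existence of such an ideal is in fact a general phenomenon, and the next theorem is not new.
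Wojty\'nski \cite{W} showed that a complex radical Banach algebra of dimension at least $2$ with a non-zero compact element has a non-trivial closed ideal.
Shulman and Turovskii \cite{ST} obtain infinite chains of closed ideals by joint spectral radius methods, and apply this to compact-by-approximable algebras.

We give a direct proof for $\fA_Z$ over either field. It follows Hilden's proof of Lomonosov's theorem \cite{Mi}, with the spectral theory replaced by
\eqref{small}. We also use Vala's observation \cite{V} that $U\mapsto AUB$ is compact on $\cL(Z)$ for $A,B\in\cK(Z)$. This is the Arzel\`a--Ascoli theorem,
applied to the maps $AU$, $\|U\|\le1$, on the compact set $\overline{B(B_Z)}$.

\begin{thm}\label{simple}
If $Z$ is a Banach space and $\dim\fA_Z\ge2$, then $\fA_Z$ has a non-trivial closed ideal.
\end{thm}

\begin{proof}
Suppose that $\fA=\fA_Z$ has none. The product of $\fA$ is non-zero, since otherwise every line would be an ideal.
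The closed ideals $\{x:\fA x=0\}$ and $\{x:x\fA=0\}$ are then proper, and hence zero. So for each $y\neq0$ the linear span of $\fA y\fA$ is a non-zero
ideal, and it must be dense.

Fix $a,x_0,b\in\fA$ with $ax_0b\neq0$, and an open ball $O$ about $x_0$ so small that $0\notin C=\overline{aOb}$. The set $C$ is compact by Vala's observation.
Each $y\in C$ is sent into $O$ by some map of the form $x\mapsto\sum_ku_kxv_k$ with $u_k,v_k\in\fA$. By compactness, finitely many such maps
$\Phi_1,\ldots,\Phi_s$ serve for all $y\in C$. Hence we may choose inductively
\[
x_n=\Phi_{j_n}(ax_{n-1}b)\in O,\qquad n\ge1 .
\]
Let each $\Phi_j$ have at most $r$ terms. Then $x_n$ is a sum of at most $r^n$ products
\[
(u_na)\cdots(u_1a)\,x_0\,(bv_1)\cdots(bv_n),
\]
where the $u_i$ and $v_i$ come from a fixed finite set. Let $M>0$ bound the norms $\|bv_i\|$. Lemma \ref{words} below, with
$\varepsilon=1/(2rM)$, gives $\|x_n\|\le(1+2nd)2^{-n}\|x_0\|$ for some $d$. Thus $ax_nb\to0$, which contradicts $0\notin C$.
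\end{proof}

\begin{lma}\label{words}
For each finite set $G\subset\fA_Z$ and each $\varepsilon>0$ there is $d$ such that $\|w_n\cdots w_1\|\le(1+2nd)\varepsilon^n$ for all $n$ and all
$w_1,\ldots,w_n\in G$.
\end{lma}

\begin{proof}
Fix compact representatives of the elements of $G$. By \eqref{small} they all have norm at most $\varepsilon$ on one closed subspace $Z_0$ of finite codimension $d$.
A product $T=T_n\cdots T_1$ of representatives has norm at most $\varepsilon^n$ on
\[
Z_1=\{z\in Z: z,\ T_1z,\ \ldots,\ T_{n-1}\cdots T_1z\in Z_0\},
\]
which has codimension at most $nd$. Lifting an Auerbach basis of $Z/Z_1$ to vectors of norm at most $2$, we obtain a finite-rank projection $\Pi$ with kernel $Z_1$ and
$\|\Pi\|\le2nd$. Hence $\|T-T\Pi\|\le(1+2nd)\varepsilon^n$.
\end{proof}

\begin{ex}
Let $E$ and $Z\subset E$ be as in Fact \ref{ap}. Then $X=Z\oplus Z$ embeds into $E$ and $\dim\fA_X\ge2$. So $\fA_X$ has a non-trivial closed ideal.
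This covers $c_0$ and every $\ell^p$ with $1\le p<\infty$ and $p\neq2$.
\end{ex}

\section{A concluding example and a problem}\label{concl}

The space and the ideals in our last example are those of \cite[Example 4.5]{TW}. Describing the ideals by coordinate projections removes the computations with infinite
operator matrices.

\begin{ex}\label{lattice}
Let $1<p<\infty$, and let $X$ be a space with the A.P. whose dual fails the A.P.; such spaces exist by \cite[Theorem 1.e.7]{LT}.
By \cite[Theorem 1.e.5]{LT} there is a compact non-approximable operator from $X$ to some space $Y_0$. Put $Y=\ell^p(Y_0)$. Placing this operator in the different coordinates of $Y$
shows that $\cK(X,Y)/\cA(X,Y)$ is infinite-dimensional. Let
\[
Z=(Y\oplus X\oplus X\oplus\cdots)_p,
\]
with summands indexed by $0,1,2,\ldots$, and let $\theta_A$ be the projection onto the summands indexed by $A$. For $A\subset\N=\{1,2,\ldots\}$ put
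\[
\cI_A=\{U\in\cK(Z):U\theta_{A\cup\{0\}}\in\cA(Z)\}.
\]
Then the following hold for all $A,B\subset\N$.
\begin{itemize}
\item[(i)] $\cI_A$ is a closed ideal of $\cK(Z)$ with $\cI_A\,\cK(Z)\subset\cA(Z)=\cI_\N$.
\item[(ii)] $\cI_A\cap\cI_B=\cI_{A\cup B}$ and $\cI_A+\cI_B=\cI_{A\cap B}$.
\item[(iii)] $\cI_B\subset\cI_A$ if and only if $A\subset B$, and $\cI_A/\cI_B$ is infinite-dimensional if $A\varsubsetneq B$.
\end{itemize}
Thus the quotients $\cI_A/\cA(Z)$ form a lattice of closed ideals of $\fA_Z$ anti-isomorphic to the power set of $\N$. They are non-trivial for $\emptyset\ne A\ne\N$.
\end{ex}

\begin{proof}
(i) Clearly $\cI_A$ is a closed left ideal and $\cI_\N=\cA(Z)$. The range $\ell^p(X)$ of $\theta_\N$ has the A.P., so $\theta_\N V\in\cA(Z)$ for every
$V\in\cK(Z)$. For $U\in\cI_A$ it follows that $UV=(U\theta_{\{0\}})V+U(\theta_\N V)\in\cA(Z)$.

(ii) The ideals decrease as the index set grows, which gives one inclusion in each identity. The inclusion $\cI_A\cap\cI_B\subset\cI_{A\cup B}$ follows from
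$\theta_{A\cup B\cup\{0\}}=\theta_{A\cup\{0\}}+\theta_{B\cup\{0\}}\theta_{B\setminus A}$.
If $U\in\cI_{A\cap B}$, then $U(I-\theta_A)\in\cI_A$ and $U\theta_A\in\cI_B$.

(iii) Let $k\in B\setminus A$ and $T\in\cK(X,Y)$. The operator which acts as $T$ on the $k$th summand and vanishes on the others lies in $\cI_A$. It lies in $\cI_B$ only if $T$ is approximable.
Together with (ii) this gives both assertions.
\end{proof}

In \cite{TW} the ideal $\cI_A$ is defined by requiring $\theta_{\{0\}}U\theta_{\{k\}}$ to be approximable for each $k\in A\cup\{0\}$. The two definitions agree.
Indeed, $\theta_\N U$ is always approximable, and $U\theta_{\{0,\ldots,n\}}\to U$ in norm because $U^*$ is compact and $p>1$.

\smallskip

Tylli and Wirzenius ask in \cite[Question 4.9]{TW} whether $\fA_X$ has a non-trivial closed ideal whenever $X\subset\ell^p$ and $\fA_X\ne\{0\}$.
Theorem \ref{simple} reduces this to the following question, which we leave open.

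\begin{qu}
Can $\fA_X$ be one-dimensional for a closed subspace $X\subset\ell^p$?
\end{qu}

\end{document}
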